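\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\HFT}{\mathrm{HFT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rr}{\mathbf r}
\newcommand{\nn}{\mathbf n}
\newcommand{\so}{\mathbf s}
\newcommand{\ww}{\mathbf w}
\newcommand{\ee}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\mathbf d}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}

\title{Knot Floer homology, tangle sums, and arborescent links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o found the topmost knot Floer homology groups of the Kinoshita-Terasaka knots and their Conway mutants. We determine the groups of both families in all gradings, with $\Z/2$ coefficients. The formulas come from a recursion which gives the bigraded knot Floer homology of every arborescent link. The recursion computes Zibrowius's immersed curve invariant of a sum of two tangles by a Euclidean algorithm on slopes.
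\end{abstract}

\maketitle

\section{Introduction}

In~\cite{OSmut}, Ozsv\'ath and Szab\'o calculated the topmost non-trivial knot Floer homology groups of the Kinoshita-Terasaka and Conway knots, and concluded that $\HFKa$ can change under mutation. These knots are \emph{arborescent}: they are closures of tangles built from rational tangles by sums and quarter turns. Here we extend the calculation to all Alexander gradings and to all arborescent links. Coefficients are in $\F=\Z/2$ throughout.

Baldwin and Gillam~\cite{BG} computed the groups of the eleven-crossing pair by machine. Lambert-Cole~\cite{LC} showed that the two families have the same $\delta$-graded groups, and Zibrowius~\cite{Z3} proved this for all mutants. Complete formulas are known for alternating links~\cite{OSalt} and for three-stranded pretzel knots; see~\cite{OSmut,Var} and the work of Eftekhary and Waite discussed in~\cite{Var}. Our setting is Zibrowius's tangle invariant $\HFT$, which he computed for a family of two-stranded pretzel tangles~\cite{Z2}. The new ingredient is a formula for $\HFT$ of a tangle sum.

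\subsection{Kinoshita-Terasaka and Conway knots}

Let $KT_{r,n}$ and $C_{r,n}$ be the knots of~\cite{OSmut}; they are described in Section~\ref{sec:KT}. Put $\ell_j=\lceil (r-j)/2\rceil$, and define integers $a^\pm_s$ by
$$\sum_s a_s^\pm t^s=(t+2+t^{-1})F_\pm,$$
where
$$F_\pm=\sum_{j=1}^{r-1}\ell_j(t^j+t^{-j})+\sum_{j,k=1}^{r-1}\min(\ell_j,\ell_k)\big(t^{j\pm k}+t^{-(j\pm k)}\big).$$

\begin{theorem}\label{thm:KT}
Let $r>1$ and $n>0$. For $s\neq0$,
$$\HFKa(KT_{r,n},s)\cong\F_{(s)}^{\,na_s^-}\oplus\F_{(s+1)}^{\,na_s^-},\qquad
\HFKa(C_{r,n},s)\cong\F_{(s)}^{\,na_s^+}\oplus\F_{(s+1)}^{\,na_s^+},$$
where subscripts denote Maslov gradings. For $s=0$ the same formulas hold with one more summand $\F_{(0)}$.
\end{theorem}

The leading coefficients are $a^-_r=a^+_{2r-1}=1$, which recovers Theorems~1.1 and~1.2 of~\cite{OSmut} over $\F$. For $r=2$ the two sequences are $1,4,6,4,1$ and $1,3,3,2,3,3,1$, in agreement with~\cite{BG}. In general both knots have total rank $1+32n\sum_j j\ell_j$.

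\subsection{Arborescent links}

Our tangles are oriented, have four ends $NW$, $NE$, $SW$, $SE$, and may have closed components. The \emph{type} of a tangle is the orientation of its ends. The sum $T_1+T_2$ places $T_2$ to the east of $T_1$. The closure $\cl(T)$ joins $NW$ to $NE$ and $SW$ to $SE$. Write $\delta=A-M$ for the difference of the Alexander and Maslov gradings, and put
$$y=t^{1/2}+t^{-1/2},\qquad \omega=v+v^{-1},$$
$$\langle L\rangle=y^{1-|L|}\sum_{M,A}\dim\HFKa_M(L,A)\,v^{2\delta}t^A.$$

Four arcs $N,S,W,E$ joining adjacent ends divide the boundary sphere into a front and a back face. The invariant $\HFT(T)$ is a collection of immersed curves in the punctured sphere. Their intersections with the arcs are called \emph{generators}, and each has a \emph{weight} $v^{2\delta}t^A$. We write $N(X)$, $S(X)$, $W(X)$, $E(X)$ for the total weight of a curve $X$ on each arc. We regard $\HFT(T)$ as a sum of curves, with grading shifts written as coefficients, and set $[T]=y^{-m}\HFT(T)$, where $m$ is the number of closed components of $T$.

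Each curve has a slope $x\in\Q\cup\{\infty\}$. For each slope there is a \emph{rational} curve $\rr(x)$, and there are two \emph{special} curves of each length $k\geq1$. We call these curves, and their linear combinations, \emph{standard}. The special curves of slope $0$ are $\nn_k,\so_k$, and those of slope $\infty$ are $\ww_k,\ee_k$; each is named for the arc it runs along. Their gradings are given in Subsection~\ref{subsec:Curves}. A special curve of length one and integer slope is a \emph{small loop}, and $\I$ denotes the span of the small loops.

A curve is \emph{normalized} if its slope is finite and its generators on $W\cup E$ have $\delta=0$. Cutting it along $W$ and $E$ gives \emph{strands} from $W$ to $E$. The \emph{degree} of a strand is its number of generators with $\delta=\frac12$ minus its number with $\delta=-\frac12$. Let $\Phi_{0,d}(X)$, resp.\ $\Phi_{1,d}(X)$, be the total weight of the western ends of the strands of degree $d$ which leave $W$ through the front, resp.\ the back.

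A curve is \emph{positive} if its slope lies in $(0,\infty]$ and its generators on $N\cup S$ have $\delta=\frac12$. Mirror images of positive curves are \emph{negative}. Let $\tau$ be the Dehn twist about $\rr(0)$ which takes the slope $1/x$ to $1/(x+2)$. Define a $\Q(t^{1/2})$-linear map $\sigma$ to be $\tau$ on positive curves and $\tau^{-1}$ on negative curves, with
$$\sigma\rr(0)=\rr(0),\qquad\sigma\nn_k=\nn_{k+1},\qquad\sigma\so_k=\so_{k+1}.$$
Every normalized standard curve with slope in $[-\frac12,\frac12]$ lies in its image, except for $\nn_1$ and $\so_1$. Let $\rho$ be the inverse of $\sigma$, extended by $\rho\nn_1=\rho\so_1=0$.

\begin{theorem}\label{thm:Sum}
There is a bilinear product on the span of the standard curves, defined when the types match, such that $[T_1+T_2]=[T_1][T_2]$ whenever $[T_1]$ and $[T_2]$ are standard. It is determined by the following rules.
\begin{enumerate}
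\item The curve $\rr(0)$ is a unit. Multiplication by $\rr(\pm1)$ on the right or left is the half twist about $E$ or $W$.
\item We have $\ww_kY=Y\ww_k=W(Y)\ww_k$ unless $Y=\ww_l$ with $l<k$, and likewise for $\ee_k$ and $E$. If $Y$ has finite slope, then $\rr(\infty)Y=Y\rr(\infty)=W(Y)\rr(\infty)$. Finally, $\rr(\infty)\rr(\infty)=(\omega/y)\rr(\infty)$.
\item If $X$ and $Y$ are normalized, with slopes in $[-\frac12,\frac12]$ whose sum is not $\pm1$, then
$$XY\equiv\sigma(\rho X\cdot\rho Y)\pmod{\I}.$$
\item A combination of normalized small loops is determined by $\Phi$. For normalized $X,Y$ and $i\in\Z/2$,
$$\Phi_{i,d}(XY)=\sum_e\Phi_{i,e}(X)\,\Phi_{i+e,d-e}(Y).$$
\end{enumerate}
In particular, these rules compute $[T]$ for every arborescent tangle $T$. The knot Floer homology of its closure is given by $\langle\cl(T)\rangle=\tr[T]$, where $\tr\rr(0)=\omega/y$, $\tr\nn_k=\tr\so_k=0$, and $\tr X=N(X)$ if $X$ has non-zero slope.
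\end{theorem}

Rule (1) moves both slopes into the range of rule (3), which lowers their denominators. Rule (4) then supplies the missing small loops.

\medskip
\noindent{\bf Further remarks.} The theory of $\HFT$ which we use is over $\F$, so we do not obtain integral groups as in~\cite{OSmut}. Nor do we treat curves with non-trivial local systems; Theorem~\ref{thm:Sum} shows that arborescent tangles have none. Rule (4) resembles the merge operation of Hanselman and Watson~\cite{HW}, and Smith's description of tangle sums for traceless character varieties~\cite{Smith}.

\section{Calculational tools}

Subsections~\ref{subsec:Curves} and~\ref{subsec:Gluing} fix conventions and construct the product. Subsection~\ref{subsec:Pairings} explains how curves are recognized from their traces. Subsection~\ref{subsec:Exact} gives an exact sequence for a full twist on three strands, which is the source of rule (3).

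\subsection{Curves}\label{subsec:Curves}

The punctured sphere is covered by $\mathbb R^2-\Z^2$, with $N,S$ lifting to horizontal edges and $W,E$ to vertical ones. A rational curve lifts to a straight line, and may carry a local system $B\in GL_m(\F)$. A special curve of length $k$ follows a line through lattice points, passing alternately $2k$ of them on one side and $2k$ on the other; in this case put $m=2k$. The \emph{vector} of a curve is $(p,q)=m(p_0,q_0)$, where $p_0/q_0$ is the slope in lowest terms and $q_0\geq0$.

Put $c_P=t^{1/2}$ for an outgoing end $P$ and $c_P=t^{-1/2}$ for an incoming one. When a curve crosses a face, the power of $t$ in its weight is multiplied by the $c_P$ of the ends on its left. On a curve of finite slope, the generators on $W\cup E$ have the same $\delta$. A generator on $N\cup S$ is higher or lower by $\frac12$, according as the lift has positive or negative slope there.

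Call a type \emph{horizontal} if $c_{NW}=c_{SW}$, \emph{vertical} if $c_{NW}=c_{NE}$, and \emph{alternating} otherwise. A rational curve cannot be graded if it separates the incoming ends from the outgoing ones. So the three kinds of type admit no rational curves with $q_0$ even, with $p_0$ even, and with $p_0q_0$ odd, respectively.

Let $Q_x$ be the rational tangle of slope $x$, where the overstrand of $Q_1$ joins $SW$ to $NE$. We grade $\rr(x)$ by the Kauffman states of $Q_x$~\cite{OSalt,Z1}, shifting $\delta$ so that it is normalized when $x\neq\infty$. With $\lambda=c_{NW}c_{NE}$, we grade $\nn_k$ so that $S(\nn_k)=0$ and
\begin{equation}\label{eq:Special}
\begin{gathered}
N(\nn_k)=v\lambda^k+v^{-1}\lambda^{-k},\\
W(\nn_k)=E(\nn_k)=y(\lambda^{k-1}+\lambda^{k-3}+\dots+\lambda^{1-k}).
\end{gathered}
\end{equation}
Its images under successive counterclockwise quarter turns are $\ww_k,\so_k,\ee_k$. The twist $\tau$ is graded by $N(\tau X)=\lambda N(X)$, $S(\tau X)=\lambda^{-1}S(X)$ and $\tau\rr(0)=\rr(0)$. We write $hT$ and $bT$ for $T$ with a crossing $Q_1$ added on the east and on the south, and we put $\{m\}=t^{(m-1)/2}+t^{(m-3)/2}+\dots+t^{(1-m)/2}$.

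\subsection{Gluing}\label{subsec:Gluing}

We use the following results of Zibrowius, which hold up to overall grading shifts.
\begin{itemize}
\item[(Z1)] Each component of $\HFT(T)$ is rational, or special with trivial local system \cite[Theorem 0.5]{Z3}. Also $\HFT(Q_x)=\rr(x)$.
\item[(Z2)] $\HFT$ commutes with mapping classes of the punctured sphere \cite[Theorem 0.2]{Z3}. Mirroring $T$ reflects the curves and inverts $v$ and $t$, and reversing $T$ inverts $t$~\cite{Z2}.
\item[(Z3)] If $L$ is the union of tangles $T$ and $T'$, then $y\langle L\rangle$ is the Poincar\'e polynomial of the Lagrangian Floer homology of $[\overline T]$ and $[T']$, where $\overline T$ is the reversed mirror of $T$ \cite[Theorem 5.9]{Z2}.
\item[(Z4)] For $1\leq a\leq m$, let $P_{a,m}=Q_{1/2a}+Q_{-1/(2m+1)}$, oriented upwards. Then \cite[Theorem 6.9]{Z2}, as tabulated in~\cite{Var}, gives
\begin{align*}
[P_{a,m}]={}&\{2m-2a+1\}\,\rr(1/2a)+\sum_{k=1}^{a}(t^{k-m-1}\nn_k+t^{m+1-k}\so_k)\\
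&+\sum_{k=1}^{a-1}(t^{k-m}\nn_k+t^{m-k}\so_k).
\end{align*}
\end{itemize}

We take linear combinations of curves over $\Q(t^{1/2})[v^{\pm1}]$, and call one \emph{effective} if its coefficients lie in $\Z_{\geq0}[v^{\pm1},t^{\pm1/2},y^{-1}]$.

\begin{prop}\label{prop:Frames}
The gradings on $\HFT$ can be fixed so that \textup{(Z3)} holds without a shift, rational tangles have their Kauffman gradings, and the following is true. Let $D(T_1,\dots,T_m)$ be obtained by inserting tangles into $m$ holes of a fixed link or tangle diagram $D$. Then its invariant $\langle\cdot\rangle$ or $[\cdot]$ is the value at $([T_1],\dots,[T_m])$ of a multilinear map, which is defined on all curves occurring in tangles and takes effective values on them. At $v=t=1$ this map does not depend on orientations. A closed component of $D$ which misses the holes may keep its own Alexander grading.
\end{prop}

\begin{proof}
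In \cite[Section 5]{Z3}, the exterior of $T$ is given a bordered sutured structure which is standard near the boundary sphere and has only meridional sutures elsewhere. Its type $D$ structure is obtained from the module underlying $\HFT(T)$ by setting two generators of the algebra to zero. Type $D$ structures over this quotient are again classified by curves \cite[Section 4]{Z2}, so nothing is lost, and the decomposition into components is unique. An extra pair of meridional sutures multiplies the invariant by $y$ \cite[Theorem 0.6]{Z3}.

The exterior of $D(T_1,\dots,T_m)$, with extra meridional sutures, is the union of the exteriors of the $T_i$ and a piece which depends only on the unoriented diagram $D$. By Zarev's pairing theorem~\cite{Zarev}, its invariant is the tensor product of those of the $T_i$ with a fixed multimodule. This operation is additive in each variable. Its value on components of the $\HFT(T_i)$ is a direct summand of the whole, so it is effective. The powers of $y$ in $[\cdot]$ and $\langle\cdot\rangle$ account for the extra sutures, up to a power depending only on $D$.

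Indices and multiplicities of domains add under gluing, so all this respects relative gradings. The absolute gradings are linear combinations of Maslov gradings, each normalized by erasing every other basepoint along the link. Do this in the diagram for $T_i$, after adding a pair of basepoints to each open strand. The result is a diagram for a ball whose boundary structure depends only on the type, with a free basepoint for each closed component. Grade $\HFT(T_i)$ so that the graded invariant of this ball is independent of $T_i$, apart from the usual factors for the free basepoints. By the pairing theorem, the overall shift then depends only on $D$ and the types. The same applies to (Z3), which is proved by such a gluing. There remains one free constant for each type. Since (Z3) with Kauffman gradings gives the correct gradings for two-bridge links, we can choose these constants as stated.
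\end{proof}

Let $\T$ be the span of the classes $[T]$. Proposition~\ref{prop:Frames} gives an associative product on $\T$ with $[T_1][T_2]=[T_1+T_2]$, and a trace $\tr[T]=\langle\cl(T)\rangle$ with $\tr(XY)=\tr(YX)$.

By (Z3), the shift with which a twist or rotation acts in (Z2) depends only on the type, so it can be read off from rational tangles. Thus rotations preserve weights, and rule (1) holds, with multiplication by $\rr(\pm1)$ multiplying the weights on $W$ by $W(\rr(\pm1))$. Likewise $[b^2T]$ is $v^2\tau[T]$ in vertical type and $\tau[T]$ otherwise. Cancelling twists by an isotopy gives
\begin{equation}\label{eq:Slide}
\tr(\tau X\cdot\tau^{-1}Y)=\tr(XY).
\end{equation}
Flypes show that $\rr(2)$ is central.

By an \emph{ungraded} identity we mean one with $v=t=1$. Ungraded products do not depend on types, so we may choose the types freely when computing them. A special curve admits every type. Hence a product with a special factor can be given both vertical and alternating type, and so it has no rational components of integer slope.

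\begin{lemma}\label{lem:Span}
Every positive standard curve of finite slope is a $\Q(t^{1/2})$-linear combination of elements $v^j[T]$, each consisting of positive standard curves of finite slope. In particular, all standard curves lie in $\T$. In horizontal type and at $t=1$, the products $(\nn_1+\so_1)^2$ and $(\ww_k+\ee_k)(\ww_l+\ee_l)$ have coefficients in $\Z[v^{\pm1}]$.
\end{lemma}

\begin{proof}
Only special curves need an argument. Let $P=P_{k,k}$, with any orientation. Rotation about the horizontal axis takes $P$ to its reverse. So its special components occur in pairs $t^a\nn_j+t^{-a}\so_j$, and there is one pair with $j=k$.

For this pair $a\neq0$. In vertical type this is (Z4). In alternating type, the Kauffman states on $N$ in the lower $\delta$-grading have Alexander gradings $1,\dots,2k$, up to a common sign, and those on $S$ have the opposite ones. The generators of $\HFT(P)$ are among these states~\cite{Z1}.

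The mirror of $P$ contains $t^{-a}\nn_k+t^a\so_k$, which is independent of the first pair. In horizontal type we use $bP$ and its mirror. By induction on $k$, we can thus express $\nn_k$ and $\so_k$ through elements $v^j[T]$ whose components are normalized, with slopes in $[-\frac12,\frac12]$. Now apply $h$, and then a word in $h$ and $b$ taking the slope $1$ to the required one. Both $h$ and $b$ preserve positivity, up to a common power of $v$.

At $t=1$ the same induction expresses $\nn_1+\so_1$, and after a quarter turn $\ww_k+\ee_k$, as $\Z[v^{\pm1}]$-combinations of horizontal tangles without closed components. A sum of two such tangles has no closed components, which proves the last claim.
\end{proof}

\subsection{Pairings}\label{subsec:Pairings}

\begin{lemma}\label{lem:Pair}
Let $X$ be a standard curve. For $Y\in\T$, the trace $\tr(XY)$ is a sum over the components of $Y$, where a single curve $Y$ contributes as follows.
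\begin{enumerate}
\item[(a)] If $X,Y$ have vectors $(p,q),(p',q')$ with $pq'+p'q\neq0$, the ungraded value is $|pq'+p'q|$. If both are normalized, only the power $v^{\pm1}$ occurs, with the sign of $pq'+p'q$.
\item[(b)] We have $\tr(\nn_kY)=W(\nn_k)S(Y)$ unless $Y=\so_l$ with $l<k$, and $\tr(\ww_kY)=N(\ww_k)W(Y)$ unless $Y=\ww_l$ with $l<k$. The formulas for $\so_k$ and $\ee_k$ follow by a half turn.
\item[(c)] If $Y$ is $\rr(0)$ with local system $B$, then $\tr Y=(\omega/y)\dim\ker(B-1)$. If $Y$ has non-zero slope, then $\tr Y=N(Y)$.
\end{enumerate}
Other curves of opposite slopes reduce to \textup{(b)} and \textup{(c)} by twisting. Moreover,
\begin{equation}\label{eq:Euler}
\tr(XY)\equiv S(X)W(Y)+E(X)S(Y)\pmod\omega,
\end{equation}
and the same holds with $N$ in place of $S$.
\end{lemma}

\begin{proof}
Apply (Z3), taking for the first tangle a twist of one of those in Lemma~\ref{lem:Span}. Its Alexander gradings enter with a minus sign. By the symmetry of $P$, this sign can be removed at the cost of exchanging the two special curves of each slope and length. The resulting formula is bilinear, so it holds for every standard $X$. The gluing matches $N$ with $N$ and $W$ with $E$, so after the exchange $\nn$ meets $\so$, and $\ww$ meets $\ww$.

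The ranks and $\delta$-gradings are those of the intersections of the lifts; see \cite[Theorem 4.45]{Z2}, \cite{KWZ} and \cite[Section 5]{LMZ}. Reduction modulo $\omega$ takes Euler characteristics. The Euler characteristic of the Floer homology is bilinear in those of the generators on the four arcs, and these are spanned by their values on rational curves. For rational tangles,~\eqref{eq:Euler} is Kauffman's state sum, so it holds in general.

For (b), draw the special curve close to its arc. Each generator of $Y$ on the matching arc then contributes a copy of one vector space, supported in a single $\delta$-grading. This space is identified by (a) and~\eqref{eq:Euler}. The formula $\tr Y=N(Y)$ follows from (a) and~\eqref{eq:Euler} as well.
\end{proof}

Let $\ba$ stand for $\nn$ or $\so$, put $\ba_0=0$, and for $k\geq1$ set
$$\dd_k=\ba_{k+1}-(\lambda+\lambda^{-1})\ba_k+\ba_{k-1}.$$
By~\eqref{eq:Special} and (b), $\dd_k$ pairs trivially with every curve except the special curve of length $k$ on the opposite arc. With that curve it gives $-y\omega$. Thus the $\dd_k$ extract the coefficients of the special curves of slope zero.

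Write $\tr_-$ for the coefficient of $v^{-1}$ in $\tr$, and $G_x$ for the part of $G$ of slope $x$. Write $G\sim G'$ if $G$ and $G'$ have the same pairing with every standard curve.

\begin{lemma}\label{lem:Detect}
Let $G,G'$ be effective combinations of normalized curves. Suppose that $\tr_-(ZG)=\tr_-(ZG')$ for all normalized standard curves $Z$ of slope greater than $-a$. Then $G_x\sim G'_x$ for all $x<a$, with equality if $G'_x$ is standard.
\end{lemma}

\begin{proof}
Only finitely many slopes occur, so we may assume the claim for slopes below $x$. If the slope of $Z$ is $-x$ or slightly smaller, slopes above $x$ do not contribute to $\tr_-$. Hence $\tr_-(ZG_x)=\tr_-(ZG'_x)$ for such $Z$.

First let $Z$ run through the special curves of slope $-x$. At $t=1$ their pairing matrix with the special curves of slope $x$ has two blocks $(2\min(k,l))_{k,l}$, which are positive definite. So $G_x$ and $G'_x$ have the same special part. Next, $Z=\rr(-x)$ shows that the coefficients of the rational components, weighted by $\dim\ker(B-1)$, have the same sum. A curve $Z$ of slightly smaller slope shows the same when they are weighted by $\dim B$. These data determine all pairings. If $G'_x$ is standard, the two sums are equal, and effectivity forces $B=1$ on each component of $G_x$.
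\end{proof}

\subsection{An exact sequence}\label{subsec:Exact}

\begin{prop}\label{prop:Exact}
Let $c$ bound a disk meeting a link $L$ in three points, and let $L'$ be obtained by a left-handed full twist along this disk. Let $C_\pm$ be the summand of $\widehat{HFL}(L\cup c)$ where the Alexander grading of $c$ is $\pm\frac32$. Then there is an exact sequence
$$\cdots\to\HFKa(L')\to\HFKa(L)\to C_+\oplus C_-\to\HFKa(L')\to\cdots.$$
The components of the maps are homogeneous in $\delta$ and in the Alexander grading of $L$, with degrees depending only on $\mathrm{lk}(L,c)$. A full circuit raises $\delta$ by one.
\end{prop}

\begin{proof}
The link $L'$ is the image of $L$ in $+1$ surgery on $c$. We use the mapping cone formula of~\cite{OSsurg}, in the graded form for links proved in \cite[Corollary 9.2 and Section 10]{Zemke}.

Let $\mathcal C$ be the link Floer complex of $L\cup c$ with the variables of $L$ set to zero, and let $U,V$ be the variables of $c$. For $s\in\frac12+\Z$, let $A_s$, $B_s$ and $B'_s$ be the parts of $\mathcal C$, $V^{-1}\mathcal C$ and $U^{-1}\mathcal C$ where $c$ has Alexander grading $s$. Each $B_s$ and $B_s'$ has homology $\HFKa(L)$. The formula states that $\HFKa(L')$ is the homology of the cone of the sum of the maps $A_s\subset B_s$ and $A_s\subset B'_s\simeq B_{s+1}$. The grading shifts are determined by $s$ and the linking number.

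By the Thurston norm bound~\cite{OSnorm}, we may assume that $\mathcal C$ is freely generated by $\widehat{HFL}(L\cup c)$, with the gradings of $c$ in $[-\frac32,\frac32]$. Then $A_s=B_s$ for $s\geq\frac32$, and $A_s=B'_s$ for $s\leq-\frac32$. So the cone reduces to $A_{-1/2}\oplus A_{1/2}\to B_{1/2}$. This is a subcomplex of the cone $B'_{-1/2}\oplus B_{1/2}\to B_{1/2}$, whose homology is $\HFKa(L)$. The quotient is $U^{-1}C_-\oplus V^{-1}C_+$.
\end{proof}

\section{Calculations for vertical curves and small loops}

In this section we prove rules (2) and (4). All factors are standard, so their products are effective, but we do not yet know that the products are standard.

\begin{lemma}\label{lem:Finite}
If $X,Y$ are normalized, with vectors $(p,q),(p',q')$, then the components of $XY$ are normalized, and their vectors add up to $(pq'+p'q,qq')$.
\end{lemma}

\begin{proof}
For large $|e|$, the trace $\tr(X\cdot Y\rr(e))$ has ungraded value $|pq'+p'q+eqq'|$ and involves only the power $v^{\operatorname{sgn}e}$. Compute it instead from the components of $XY$. A component of slope $\infty$ would add the same positive constant for both signs of $e$, so there is none. The other claims follow by comparing the two computations.
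\end{proof}

\begin{prop}\label{prop:Vertical}
Rule \textup{(2)} holds. Moreover, $W(XY)=W(X)W(Y)$ and $E(XY)=E(X)E(Y)$.
\end{prop}

\begin{proof}
The tangles $Q_\infty+T$ and $T+Q_\infty$ are $Q_\infty$ with the link $\cl(Q_\infty+T)$ tied into one strand. The rules for $\rr(\infty)$ therefore follow from the K\"unneth formula~\cite{LMZ} and Lemma~\ref{lem:Pair}.

The curve $\ww_k$ is an eigenvector of the central element $\rr(2)$, and hence so are $\ww_kY$ and $Y\ww_k$. Since $\rr(2)$ translates finite slopes, these products have slope $\infty$. An effective element of slope $\infty$ with zero trace vanishes, so $\ww_k\ee_l=\ee_l\ww_k=0$.

Consider $G=\ww_k\ww_l$, in horizontal type and at $t=1$, and put $m=\min(k,l)$. It has no rational components. It has no components $\ee_j$, since $\tr(G\ee_1)=0$. The symmetric statements hold for $\ee_k\ee_l$, so by Lemma~\ref{lem:Span} the coefficients of $G$ lie in $\Z[v^{\pm1}]$. From $\tr G$ we see that $G$ has total length $m$ in each of two $\delta$-gradings. In particular, $\ww_l\ww_1$ has total length two, so the ungraded value of $\tr(G\ww_1)=\tr(\ww_k\cdot\ww_l\ww_1)$ is at most $8$. This value is four times the number of components of $G$. Therefore $G=2\ww_m$, ungraded.

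If $Y$ has vector $(p,q)$ with $q>0$, we now have the ungraded identity
$$\tr(\ww_kY\ww_l)=\tr(\ww_l\ww_kY)=4q\min(k,l)$$
for all $l$. Hence $\ww_kY$ contains $q$ copies of $\ww_k$. They account for all of $\tr(\ww_kY)=2kq$, so there is nothing else. The same applies to $Y\ww_k$ and to $\ee_k$.

In each case the graded product is thus a multiple of the stated curve, and Lemma~\ref{lem:Pair}(b) gives the multiple when we take the trace against $\rr(0)$ or $\rr(1)$. For the last claim, take the trace of $XY$ against $\ww_1$ and $\ee_1$.
\end{proof}

\begin{lemma}\label{lem:Ideal}
If $Y$ has finite slope, then $Y\I\subset\I$ and $\I Y\subset\I$. Ungraded, we have
$$\nn_1\nn_1=2\nn_1,\qquad \nn_1\so_1=\nn_1(\rr(1)+\rr(-1))=(\rr(1)+\rr(-1))\so_1.$$
\end{lemma}

\begin{proof}
The whole argument is ungraded, and we drop the subscript $1$. A flype gives $\nn\rr(\pm1)=\rr(\pm1)\so$. Neither $\nn\nn$ nor $\nn\so$ has rational components of integer slope, and each has total vector $(0,4)$.

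Let $(p_i,q_i)$ be the vectors in $\nn\so$. The traces against $\rr(e)$ give $\sum|p_i+eq_i|=4$ for $e=0,\pm1$. The cases $e=\pm1$ force $|p_i|\leq q_i$, and then $e=0$ forces equality. So $\nn\so$ has total length one at each of the slopes $\pm1$.

Since $\tr(\nn\nn)=0$, the product $\nn\nn$ has slope zero. The part of $(\nn+\so)^2$ of slope $1$ therefore has total length two. It is integral, and it is invariant under the rotation which exchanges $\nn$ and $\so$. So it consists of two small loops, and the same holds for slope $-1$. Thus $\nn\so=u\,\rr(1)+u'\rr(-1)$, where $u,u'$ are convex combinations of $\nn$ and $\so$.

Now $\tr(\nn\nn\cdot\so)=\tr(\nn\cdot\nn\so)=8$, so $\nn\nn$ has two components along $N$. Its total length is two, so $\nn\nn=2\nn$. Next,
$$\tr(u\nn)+8=\tr(\nn\so\,\rr(-1)\nn)=2\tr(\nn\so\,\rr(-1))=8.$$
Hence $u=\nn$, and similarly $u'=\nn$.

It follows that $\theta=\nn+\so-\rr(1)-2\rr(0)-\rr(-1)$ commutes with $\rr(1)$ and annihilates $\I$ on both sides. So if $G$ is the product of $Y$ with a small loop, in either order, then $\tr(G\theta\rr(e))=0$ for all $e\in\Z$.

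Consider a component of $G$ with vector $(p,q)$, and put $f(e)=|p+eq|$. If its slope is not $-e$, it contributes at most $2f(e)-f(e-1)-f(e+1)\leq0$ to this trace. The last inequality is strict if the slope differs from $-e$ by less than one. If the slope is $-e$, the contribution is negative for a rational curve, and is $4-4k$ for a special curve of length $k$. Since $G$ is effective, every component is a small loop.
\end{proof}

Let $\I^\perp$ consist of the $\Q(t^{1/2})$-combinations of normalized curves which pair trivially with $\I$. By Lemma~\ref{lem:Ideal}, the product of a standard element of $\I^\perp$ with a normalized standard curve lies in $\I^\perp$.

\begin{prop}\label{prop:Strands}
We have $\I^\perp=\ker\Phi$, and rule \textup{(4)} holds. In particular $\I\cap\I^\perp=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Pair}(b), $G\in\I^\perp$ exactly when $N(G\rr(e))=S(G\rr(e))=0$ for all $e$. Multiplication by $\rr(e)$ adds $e$ to the degree of each strand, so these polynomials are linear functions of $\Phi(G)$. Conversely, let $d$ be the largest degree occurring in $\Phi(G)$, and take $e=1-d$. The coefficients of $v$ in the two polynomials are then monomial multiples of $\Phi_{0,d}(G)$ and $\Phi_{1,d}(G)$. This proves the first claim.

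The strands of highest degree in $\nn_1\rr(d)$ and $\so_1\rr(d)$ have degree $d+1$, and leave $W$ through the front and the back respectively. So $\Phi$ is injective on normalized small loops.

Put $\Phi_i=\sum_d\Phi_{i,d}z^d$. The product formula holds when one factor is $\rr(\pm1)$, by rule (1). By the first claim, both of its sides depend only on $\Phi(X)$ and $\Phi(Y)$. As $\rr(2)$ is central, both are bilinear over $\Q(t^{1/2})[z^{\pm2}]$. Over this ring $\Phi$ takes values in a free module of rank four, in which the small loops span a submodule of full rank. It therefore suffices to treat small loops. After twisting and rotating, we may take $X=\nn_1$, and $Y=\nn_1$ or $\so_1$.

The grading rule gives
$$\Phi_0(\nn_1)=z\Phi_1(\nn_1)=c_{NE}z+c_{NE}^{-1},\qquad
\Phi_1(\so_1)=z\Phi_0(\so_1)=c_{SE}z+c_{SE}^{-1}.$$
Let $c_P$ now refer to the ends of $X$, and $c'_P$ to those of $Y$. For $Y=\nn_1$, rule (4) predicts $y\Phi_i(Y)$. This is correct, since $\nn_1\nn_1=y\nn_1$ by Lemma~\ref{lem:Ideal} and the multiplicativity of $W$.

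For $Y=\so_1$ it predicts $(c_{NE}z+c_{NE}^{-1}z^{-1})\Phi_{i+1}(Y)$. By Lemma~\ref{lem:Ideal} the true value is $(\alpha z+\alpha'z^{-1})\Phi_{i+1}(Y)$, and $W$ shows that $\alpha+\alpha'=y$. To find $\alpha$, note that
$$S(XY)=y^{-1}\tr(\nn_1\nn_1\so_1)=\tr(\nn_1\so_1)=yS(Y).$$
The coefficient of $v$ on the right is $yc'_{SW}c'_{SE}$. On the left it comes from the back strand of degree one and the front strand of degree two. Both begin with weight $\alpha c'_{SE}$, so together they give $\alpha c'_{SE}c_{SW}(1+c_{NW}^2)$. Since $c'_{SW}=c_{SE}^{-1}=c_{NW}c_{SW}c_{NE}$, we find $\alpha=c_{NE}$.
\end{proof}

By rules (2) and (4), a product of two positive curves, not both of slope $\infty$, consists of positive curves and rational curves of slope zero. Indeed, for finite slopes it has no strands of negative degree.

\section{Calculations for the remaining slopes}

We turn to rule (3). It rests on the following identity.

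\begin{prop}\label{prop:Triple}
Let $X,Y,Z$ be normalized standard curves, where $X$ and $Y$ have positive slope and $Z$ has slope greater than $-1$. Then
$$\tr_-(XYZ)=\tr_-(\tau^{-1}X\cdot\tau^{-1}Y\cdot\tau Z).$$
\end{prop}

\begin{proof}
Fix the types. By Lemma~\ref{lem:Span}, we may replace $X,Y,Z$ by shifts of tangle classes $[T_1],[T_2],[T_3]$ whose components all satisfy the hypotheses. Let $(p_i,q_i)$ be their total vectors, and put
$$L=\cl(T_1+T_2+T_3),\qquad L'=\cl(b^{-2}T_1+b^{-2}T_2+b^2T_3).$$
We shift $\delta$ on their Floer homology groups so that they give the two traces in the statement.

Write $T_1=bT_1'$, $T_2=bT_2'$ and $T_3=b^{-1}T_3'$. Number the southern ends of the $T_i'$ from west to east by $1,\dots,6$. Below these tangles, $L$ consists of three arcs, joining $2$ to $5$, $1$ to $4$, and $6$ to $3$. Any two cross once, and they are stacked from top to bottom in this order. So they form a positive half twist running from $\{6,1,2\}$ to $\{3,4,5\}$. In $L'$ all three crossings are changed. Thus Proposition~\ref{prop:Exact} applies, with $c$ encircling the strands $6,1,2$.

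We next locate $C_\pm$. Fix $T_2$ and $T_3$. By (Z3), which also holds with a separate Alexander grading for $c$, the group $C_\pm$ is obtained by pairing $\HFT(T_1)$ with a fixed collection of curves. If $T_1=Q_0$, then $c$ bounds a disk meeting $L$ once, so $C_\pm=0$. The fixed curves therefore all have slope zero. It follows that the $\delta$-graded size of $C_\pm$ depends on $T_1$ only through the factor $p_1$. The same holds for $T_2$. If $T_3=Q_{-1}$, then $T_3'=Q_\infty$, and the disk can be pushed across $T_1'$ to meet $L$ once. So $T_3$ enters through the factor $p_3+q_3$. Altogether, the $\delta$-graded Poincar\'e polynomial of $C_\pm$, divided by $2^{|L|-1}$, is
$$\kappa_\pm(v)\,p_1p_2(p_3+q_3),$$
where $\kappa_\pm$ depends only on the types.

The number $\kappa_\pm(1)$ does not depend on orientations. For $(T_1,T_2,T_3)=(Q_1,Q_1,Q_0)$, the link $L$ is a closed braid with axis $c$, so $\dim C_\pm=2^{|L|}$~\cite{Martin}. Hence $\kappa_\pm(1)=2$.

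Now take the $T_i$ rational, of the given types, with slopes in $(0,\frac12)$. All the factors in both traces are then positive, so both traces involve only the power $v^1$. By Lemma~\ref{lem:Finite} the first has ungraded value $p_1q_2q_3+q_1p_2q_3+q_1q_2p_3$. The second is obtained by replacing $q_1,q_2,q_3$ with $q_1-2p_1$, $q_2-2p_2$, $q_3+2p_3$, and it is smaller by $4p_1p_2(p_3+q_3)$. So the sequence is short exact in this example. This shows that its first map preserves our shifted $\delta$-grading, and that $C_\pm$ lies entirely in the degree which corresponds to $\delta=\frac12$ in $\HFKa(L)$. Both statements depend only on the types, so they hold for all our $T_i$.

The map out of $C_+\oplus C_-$ then lands in $\delta=\frac32$. Hence $\HFKa(L')\to\HFKa(L)$ is an isomorphism in $\delta=-\frac12$. It is homogeneous in $A$, and both groups are symmetric about $A=0$, so they agree as graded groups.
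\end{proof}

In the next two lemmas, $X$ and $Y$ are normalized standard curves with slopes in $[-\frac12,\frac12]$. We let $\sigma$ act on curves with local systems through their underlying curves.

\begin{lemma}\label{lem:Same}
Let $X$ and $Y$ be positive, not both of slope $\frac12$. Then $XY\sim\sigma(\rho X\rho Y)+\iota$, where $\iota$ is a combination of small loops of slope $1$. Equality holds if $\rho X\rho Y$ is standard.
\end{lemma}

\begin{proof}
The element $G'=\sigma(\rho X\rho Y)$ equals $\tau(\tau^{-1}X\cdot\tau^{-1}Y)$ and has slopes in $[0,\frac12]$. By Proposition~\ref{prop:Triple} and~\eqref{eq:Slide}, Lemma~\ref{lem:Detect} applies to $XY$ and $G'$ with $a=1$. It remains to identify the part $\iota$ of $XY$ of slope at least $1$.

Let $(p,q),(p',q')$ be the vectors of $X,Y$. By Lemma~\ref{lem:Finite} and rule (2), the total vectors of $XY$ and $G'$ differ by $(4pp',4pp')$. So $\iota$ has slope exactly $1$. By rule (4), $XY$ has $2pp'$ strands of degree two. Each special curve of slope $1$ has one such strand, and the other components have none. Thus $\iota$ has $2pp'$ special components. Its total vector forces them to have length one, and leaves room for nothing else.
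\end{proof}

We need one more functional. For slopes in $[-\frac12,\frac12]$, put
$$D(X)=W(X)-\sum_{d\neq0}\big(\Phi_{0,d}(X)+\Phi_{1,d}(X)\big).$$
It vanishes on $\nn_1$ and $\so_1$. The map $\sigma$ inserts two generators into each run of generators on $W\cup E$ which lies between consecutive generators on $N\cup S$. By the grading rule, the $j$th generator of a run has the same weight as the $(j+1)$st of the new run, which is on the opposite arc. The first and last generators of the new runs are the ends of the strands of non-zero degree. Hence
\begin{equation}\label{eq:D}
D(\sigma X)=E(X)\qquad\text{for normalized }X.
\end{equation}
If $X$ has slope $\infty$, then $D(\sigma X)=0$ at $t=1$.

Now let $X$ and $Y$ have slopes of opposite signs, and let their strands of non-zero degree have total weights $\alpha$ and $\beta$. By rule (4), the corresponding total for $XY$ is $\alpha W(Y)+W(X)\beta-\alpha\beta$. In this case, therefore,
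\begin{equation}\label{eq:DMult}
D(XY)=D(X)D(Y).
\end{equation}

\begin{lemma}\label{lem:Opposite}
If $X$ and $Y$ have slopes of opposite signs and $\rho X\rho Y$ is standard, then $XY-\sigma(\rho X\rho Y)$ is a combination of $\nn_1$ and $\so_1$.
\end{lemma}

\begin{proof}
Put $G=XY$ and $G'=\rho X\rho Y$.

\emph{Step 1: non-zero slopes.} Let $Z$ be normalized of positive slope. A cyclic permutation of $Z,X,Y$ satisfies the hypotheses of Proposition~\ref{prop:Triple}, so
$$\tr_-(ZG)=\tr_-(\tau^{-1}Z\cdot G')=\tr_-(Z\cdot\tau^{-1}G').$$
The twist $\tau^{-1}$ takes a positive curve to a positive curve or to $v^2$ times a normalized one, and it preserves slope zero. So only the negative components of $G'$ contribute, and the right side equals $\tr_-(Z\cdot\sigma G')$. By Lemma~\ref{lem:Detect}, $G$ and $\sigma G'$ agree in negative slopes. By mirror symmetry they agree in positive slopes.

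\emph{Step 2: an identity for four factors.} By mirror symmetry, we may assume from now on that $X$ is positive. For a combination $J$ of special curves of slope zero, put
$$H(J)=\rr(-\tfrac13)\cdot\sigma(\rr(1)J).$$
By Step 1, $H(\ba_k)$ is effective of slope zero. It has a special factor, so all its components are special.

Write $Y'=\rr(-\frac13)$ and $X'=\sigma(\rr(1)\dd_k)$. Since $\dd_k$ pairs trivially with curves of non-zero slope, $X'$ lies in $\I^\perp$. Hence so do $X'X$ and $H(\dd_k)=Y'X'$. Lemma~\ref{lem:Same} gives $X'X\sim\tau(\rho X'\rho X)+\iota$. Here $\iota=0$, because $\Phi(X'X)=0$ and only $\iota$ has strands of degree two. The mirror of that lemma gives $YY'\equiv\tau^{-1}(\rho Y\cdot\rr(-1))$ modulo $\I$. Taking the trace of $X'X\cdot YY'$ and using~\eqref{eq:Slide}, we obtain
\begin{equation}\label{eq:Four}
\tr(G\cdot H(\dd_k))=\tr(G'\dd_k).
\end{equation}

\emph{Step 3: $H(\dd_k)=\dd_{k+1}$.} Work first in vertical type, and put $\Delta=H(\dd_k)-\dd_{k+1}\in\I^\perp$. Since $\Phi(\Delta)=0$, Lemma~\ref{lem:Pair}(a) and~\eqref{eq:Euler} show that $\Delta$ pairs trivially with curves of non-zero slope.

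Apply~\eqref{eq:Four} with $G$ and $G'$ the normalized classes of $P_{a+1,m+1}$ and $P_{a,m}$. By (Z4), each special curve of length $k+1$ has the same coefficient in $G$ as the corresponding curve of length $k$ has in $G'$. Hence $\tr(G\Delta)=0$. The special parts of these $G$, for $m=a$ and $m=a+1$, span all special curves of slope zero modulo $\I$. Therefore $\Delta=0$.

Ungraded and modulo $\I$, the sequences $H(\ba_k)$ and $\ba_{k+1}$ thus have the same second differences, and both vanish for $k=0$. So $H(\ba_k)\equiv\ba_{k+1}+kC$, where $C$ is a fixed combination of special curves of length at least two. By effectivity, the coefficients of $C$ are non-negative. But~\eqref{eq:D} and~\eqref{eq:DMult} give
$$D(H(\ba_k))=E(\ba_k)=D(\ba_{k+1}).$$
Hence $D(C)=0$, and so $C=0$.

In every type, then, $H(\ba_k)$ is a multiple of $\ba_{k+1}$ modulo $\I$. The last display holds with gradings, so the multiple is $1$. Therefore $H(\dd_k)-\dd_{k+1}\in\I\cap\I^\perp=0$.

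\emph{Step 4: slope zero.} By~\eqref{eq:Four} and Step 3, $G$ and $\sigma G'$ have the same special curves of slope zero and length at least two. By~\eqref{eq:D} and~\eqref{eq:DMult}, we have $D(G)=D(\sigma G')$ at $t=1$. So the local systems on their rational components of slope zero have the same total dimension. If such components exist, the type is not vertical, and~\eqref{eq:Slide} gives $\tr G=\tr G'=\tr\sigma G'$. So their coefficients, weighted by $\dim\ker(B-1)$, also have the same sum. As in Lemma~\ref{lem:Detect}, these components agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sum}]
Rules (1), (2), (4) and the formula for $\tr$ have been established. Let $X,Y$ be as in rule (3). We show first that the rule holds if $\rho X\rho Y$ is standard.

For non-zero slopes, this is Lemma~\ref{lem:Same}, its mirror, or Lemma~\ref{lem:Opposite}. It is clear if a factor is $\rr(0)$, and it follows from Lemma~\ref{lem:Ideal} if a factor is $\nn_1$ or $\so_1$. For longer special curves, Lemma~\ref{lem:Opposite} gives
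$$\ba_{k+1}\equiv\rr(\mp\tfrac13)\cdot\sigma(\rr(\pm1)\ba_k)\pmod\I.$$
If $Y$ is positive, the cases already proved and Lemma~\ref{lem:Ideal} yield
$$\ba_{k+1}Y\equiv\rr(-\tfrac13)\cdot\sigma(\rr(1)\ba_k\,\rho Y)\equiv\sigma(\ba_k\,\rho Y).$$
If $X$ is positive, or special of slope zero, we then get
$$X\ba_{k+1}\equiv\sigma(\rho X\,\rr(1))\cdot\sigma(\rr(-1)\ba_k)\equiv\sigma(\rho X\,\ba_k).$$
The remaining cases are mirrors of these.

Now let $X,Y$ be any standard curves, with vectors $(p,q),(p',q')$, and induct on $q+q'$. If a factor has slope $\infty$ or is $\rr(e)$ with $e\in\Z$, rules (1) and (2) give the product. Otherwise write $X=\rr(e)X_0$ and $Y=Y_0\rr(e')$, with $X_0,Y_0$ as in rule (3) up to a shift. The map $\rho$ strictly lowers both $q$ and $q'$, so $\rho X_0\rho Y_0$ is standard by induction. Hence rule (3) holds, $XY$ is standard, and the recursion terminates. Quarter turns preserve standard curves and their weights, so the rules compute $[T]$ for every arborescent tangle.
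\end{proof}

\section{Calculations for the Kinoshita-Terasaka and Conway knots}\label{sec:KT}

Let $T_1=Q_{1/(r+1)}+Q_{-1/r}$. Let $T_2=Q_{1/r}+Q_{-1/(r+1)}$ for $KT_{r,n}$, and $T_2=Q_{-1/(r+1)}+Q_{1/r}$ for $C_{r,n}$. Turn $T_1$ a quarter turn counterclockwise and $T_2$ a quarter turn clockwise, and call the results $\widetilde T_1$ and $\widetilde T_2$. Then $\cl(\widetilde T_1+\widetilde T_2)=\cl(T_1+T_2)$ is the four-stranded pretzel link of~\cite{OSmut}, and the knot is
$$K=\cl(\widetilde T_1+\widetilde T_2+Q_{1/2n}).$$
We have chosen the handedness of the last twist region to match the gradings stated in~\cite{OSmut}. The other choice replaces $s+1$ by $s-1$ in Theorem~\ref{thm:KT}.

With the orientation from $K$, the three summands have alternating type. We may assume that in each $T_i$ both strands of the first column point up, and both strands of the second point down.

\begin{lemma}\label{lem:Pretzel}
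Let $p,q$ be $r,r+1$ in some order, with $r\geq1$, and let $m$ be the even one. With the above orientation,
$$\rr(1/p)\,\rr(-1/q)=\rr\Big(\frac{q-p}{m}\Big)+\sum_{j=1}^{r-1}\big(t^j\nn_{\ell_j}+t^{-j}\so_{\ell_j}\big).$$
\end{lemma}

\begin{proof}
Call the product $G_{p,q}$. The case $r=1$ is rule (1). Let $N_+$ be the coefficient of $v$ in $N$. The front strand of degree one in $\rr(1/p)$ has weight $t^{(p-1)/2}$. The back strands of degree zero in $\rr(-1/q)$ have total weight $t^{-1/2}\{q-1\}$. Since $c_{NW}=t^{1/2}$, rule (4) gives
$$N_+(G_{p,q})=t^{(p-1)/2}\{q-1\}.$$
The formula for $S$ is obtained by inverting $t$.

The product has alternating type, so $\sigma$ preserves $N$ and $S$, and $N_+(\nn_1)=1$. For $r\geq3$, comparing $N_+$ and its analogue for $S$ in Lemma~\ref{lem:Opposite} gives
$$G_{p,q}=\sigma G_{p-2,q-2}+(t^{r-1}+t^{r-2})\nn_1+(t^{1-r}+t^{2-r})\so_1.$$
For $r=2$, the product $\rho\rr(1/p)\cdot\rho\rr(-1/q)$ is $v^{q-p}\rr(\infty)$ by rule (2). The same comparison gives $G_{p,q}=\rr((q-p)/2)+t\nn_1+t^{-1}\so_1$. The lemma follows by induction.
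\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KT}]
The classes of the four columns differ from normalized curves by powers of $v$ whose product is $1$, so we may omit these powers. Lemma~\ref{lem:Pretzel} gives $[T_1]$, and also $[T_2]$ for $KT_{r,n}$. For $C_{r,n}$, the tangle $T_2$ is the mirror of $T_1$, so its class is obtained from the previous $[T_2]$ by inverting $t$ in the coefficients.

Compute $\tr([T_1][T_2])$ by Lemma~\ref{lem:Pair}. The two rational curves contribute $\omega/y$. The pairs with one rational and one special curve contribute $\omega y\sum_j\ell_j(t^j+t^{-j})$. Among special curves, $\nn_k$ pairs only with $\so_l$, giving $\omega y\min(k,l)$. Thus
$$\tr([T_1][T_2])=\omega/y+\omega yF,$$
where $F=F_-$ for $KT_{r,n}$ and $F=F_+$ for $C_{r,n}$.

After the quarter turns, the rational curves become $v^{-1}\rr(m)$ and $v\,\rr(-m)$, and the special curves have slope $\infty$. By rules (1) and (2),
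$$[\widetilde T_1][\widetilde T_2]=\rr(0)+J,$$
where $J$ is a combination of the $\ww_k$ and $\ee_k$. The closure is the same pretzel link, so $\tr J=\omega yF$.

In alternating type we have $[Q_{1/2n}]=v^{-1}\rr(1/2n)$, and $\rr(1/2n)$ has $N=v$ and $W=E=ny$. By rule (2),
$$\langle K\rangle=1+v^{-1}ny\,\tr J=1+n(1+v^{-2})\,y^2F.$$
Since $y^2=t+2+t^{-1}$ and the Maslov grading is $A-\delta$, this is the stated formula.
\end{proof}

\end{document}
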